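\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Dir}{\mathcal D}
\newcommand{\Lab}{\mathcal L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Holomorphic realizations of filling pairs by convex duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sagman and \v Sari\'c showed that two measured laminations of finite Dirichlet integral on an arbitrary hyperbolic Riemann surface fill exactly when a homeomorphism carries them to the horizontal and vertical laminations of an integrable holomorphic quadratic differential, and that this realization is unique and minimizes energy. We give a short proof of the whole theorem. The universal cover of the realization appears as an explicit plane domain, made of slopes of one convex function on the Klein disk. The proof also characterizes the realizable pairs without reference to Dirichlet integrals.
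\end{abstract}
\maketitle

\section{Introduction}

On a closed surface of genus at least two, there are two classical ways to prescribe a holomorphic quadratic differential. By Hubbard-Masur \cite{HM}, one may choose the complex structure and the horizontal foliation. By Gardiner-Masur \cite{GM}, one may instead choose both foliations, provided that they fill (see Wentworth \cite{Wen} for a second proof). The first theorem was carried over to all hyperbolic Riemann surfaces by \v Sari\'c \cite{S24,S25}, and the second by Sagman-\v Sari\'c \cite{SS}. The purpose of this paper is to give a simpler proof of the latter result.

All our Riemann surfaces are conformally hyperbolic, homeomorphisms between them preserve orientation, and quadratic differentials are not identically zero. A \emph{marking} is a homeomorphism $f:X\to Y$ whose lift to the universal covers extends to a homeomorphism of the circles at infinity. Let $\mu$ and $\nu$ be measured geodesic laminations on $X$. Following \cite{SS}, they are \emph{filling} if $i(\mu,\eta)+i(\nu,\eta)>0$ for each complete simple geodesic $\eta$ on $X$. A \emph{holomorphic realization} $(f,Y,q)$ of the pair consists of a marking $f:X\to Y$ and an integrable holomorphic quadratic differential $q$ on $Y$ whose horizontal and vertical foliations $\F_h(q)$ and $\F_v(q)$ straighten to $f_*\mu$ and $f_*\nu$.

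\begin{thm}[Sagman-\v Sari\'c]\label{thm:main}
Let $\mu$ and $\nu$ be measured geodesic laminations on $X$ obtained by straightening partial measured foliations of finite Dirichlet integral. The pair $(\mu,\nu)$ has a holomorphic realization if and only if it is filling. The realization is unique up to isomorphism, and it is energy minimizing.
\end{thm}

Here $(f,Y,q)$ and $(f',Z,r)$ are \emph{isomorphic} if some biholomorphism $Y\to Z$ taking $q$ to $r$ is homotopic to $f'\circ f^{-1}$ relative to the ideal boundary. To be \emph{energy minimizing} is to have the following property. For every marking $f':X\to Z$ and all partial measured foliations $\F,\G$ on $Z$ that straighten to $f'_*\mu,f'_*\nu$, the Dirichlet integrals satisfy
\begin{equation}\label{eq:energy}
\Dir(\F_h(q))+\Dir(\F_v(q))\le \Dir(\F)+\Dir(\G),
\end{equation}
and equality holds exactly when $\F=\F_h(r)$ and $\G=\F_v(r)$ for a realization $(f',Z,r)$ isomorphic to $(f,Y,q)$.

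\subsection{A further result}
The hypothesis on Dirichlet integrals depends on the complex structure of $X$, whereas the conclusion does not. Our proof shows what can replace it. Call a measured lamination \emph{tame} if, for each point $p$ of the circle at infinity, almost every lifted geodesic ending at $p$ covers a closed geodesic of $X$.

\begin{thm}\label{thm:general}
Two measured geodesic laminations $\mu$ and $\nu$ on $X$ have a holomorphic realization if and only if they are filling, both are tame, and $i(\mu,\nu)<\infty$.
\end{thm}

\subsection{Overview of the proof of Theorem \ref{thm:main}}
Necessity is Theorem \ref{thm:nec}, sufficiency is Theorem \ref{thm:suff}, uniqueness is Theorem \ref{thm:unique}, and energy minimization is Theorem \ref{thm:energy}.

The main change is in the proof of sufficiency. In \cite{SS}, strips are inserted along the atoms, a decomposition of the sphere is shown to be upper semi-continuous, and Moore's theorem identifies the quotient, which is then cut into flow boxes. We let the Legendre transform do the inserting and the collapsing. In the Klein model a geodesic $g$ is the zero set of an affine function $a_g$, and
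\[
u=\int \max(a_g,0)\,d(\mu+\nu)(g)
\]
is convex. Let $\Omega\subset\R^2$ be the set of slopes $\xi$ for which $u(z)-\xi\cdot z$ attains its minimum only in the open disk. This set is open, so it is a surface from the outset. Filling gives a one-line contraction of its complement in the sphere, so $\Omega$ is a disk. The natural coordinates of $q$ are explicit integrals against $\mu$ and $\nu$.

The other steps are elementary as well, and treat all Fuchsian groups at once. Necessity comes from one subharmonic function, uniqueness from matching rectangles, and energy minimization from the area formula and Weyl's lemma. Beyond textbook material, we use only the three classical facts listed in \S\ref{sec:facts}. In particular, we do not need the extension of the Hubbard-Masur theorem, the Dirichlet principle, the classification of trajectories, or harmonic maps to $\R$-trees, and no result of \cite{SS} is assumed.

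\subsection{Relation to earlier work}
The plan of building the flat surface first and comparing the circles at infinity afterwards is that of \cite{SS}. Lemmas \ref{lem:asym} and \ref{lem:fill} are variants of statements in \cite[\S2.2 and \S3.3]{SS}; the first goes back to \cite{HS} when $X$ is the disk, and we prove it differently. The map in our uniqueness proof, and the use of Minsky's inequality for \eqref{eq:energy}, are taken from the sketches in \cite[\S6.1]{SS}. That inequality is due to Minsky \cite{Min} and, on arbitrary surfaces, to \v Sari\'c-Shima \cite{SSh}.

For a single lamination, $u$ is, up to the normalization of $a_g$, the support function of Mess's domain of dependence \cite{Mess} (see also \cite{BS}, and \cite{Bon} for sums of laminations in that setting). For finitely many geodesics, passing to slopes is de Bruijn's duality between line arrangements and parallelogram tilings \cite{dB}. The states of \S\ref{sec:convex} adapt the usual $L^1$ embedding of a space with measured walls \cite{CDH}, and $\Omega$ plays the role of Guirardel's core \cite{Gui}. Barthelm\'e-Bonatti-Mann \cite{BBM} also avoid Moore's theorem, by another method, when they rebuild a bifoliated plane without measures or saddle connections from its circle at infinity.

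\section{Preliminaries}

Write $X=\D/\Gamma$. We work in $\D$ and use the same letter for an object and its lift. The stabilizer $\Gamma_p$ of a point $p\in S^1$ is trivial or infinite cyclic.

\subsection{Laminations and foliations}
A measured lamination $\mu$ is a $\Gamma$-invariant Radon measure on the space of geodesics of $\D$ whose support $|\mu|$ consists of disjoint geodesics. Two geodesics \emph{cross} if they meet in exactly one point. This is an open condition, so $i(\mu,\eta)>0$ if and only if a lift of $\eta$ is crossed by a geodesic of $|\mu|$. The number $i(\mu,\nu)$ is the $\mu\times\nu$ measure of any Borel fundamental domain for $\Gamma$ in the set of crossing pairs. Markings push laminations forward through their boundary maps, and they preserve filling, tameness and $i(\mu,\nu)$.

A \emph{partial measured foliation} $\F$ on $X$ is given by a locally finite family of closed Jordan domains $U_i$ with piecewise $C^1$ boundaries, which need not cover $X$, and $C^1$ functions $v_i:U_i\to\R$ without interior critical points, such that $v_i=\pm v_j+\mathrm{const}$ on overlaps. The level arcs join up to form trajectories. We write $dv$ for the form, defined up to sign, that equals $\pm dv_i$ on $U_i$ and vanishes elsewhere, and we set $\Dir(\F)=\int_X|\nabla v|^2$. The foliations $\F_h(q)$ and $\F_v(q)$ have $dv=\pm\operatorname{Im}\sqrt q$ and $dv=\pm\operatorname{Re}\sqrt q$, and each has Dirichlet integral $\int_X|q|$.

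Straightening is defined for \emph{proper} foliations, and we consider no others. This means that all but countably many trajectories in $\D$ are cross-cuts with two distinct endpoints on $S^1$. We reserve the word \emph{leaf} for these trajectories. Distinct leaves are disjoint, and $|dv|$ defines a transverse measure $m$, without atoms, on the set of leaves. A leaf \emph{straightens} to the geodesic with the same endpoints, and $\F$ straightens to the image of $m$ under this map.

Let $\G$ be a second foliation, with form $dv'$ and measure $m'$. For a smooth arc $\sigma$ and a Borel set $E\subset\D$,
\begin{align}
\int_{\sigma\cap E}|dv|&=\int\#(\ell\cap\sigma\cap E)\,dm(\ell),\label{eq:count1}\\
\int_E|dv\wedge dv'|&=\iint\#(\ell\cap\ell'\cap E)\,dm(\ell)\,dm'(\ell').\label{eq:count2}
\end{align}
Indeed, all four terms are countably additive in $E$, and within charts these are the area formulas for $v|_\sigma$ and for $(v,v')$.

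For $p\in S^1$, put $C_r=\{z\in\D:|z-p|=r\}$. If $\rho\ge0$ is square integrable near $p$, then $\int_0^\delta(\int_{C_r}\rho\,ds)^2\,dr/r<\infty$ for small $\delta$, by Cauchy-Schwarz. This gives the length-area principle
\begin{equation}\label{eq:LA}
\liminf_{r\to0}\int_{C_r}\rho\,ds=0.
\end{equation}

\subsection{Three classical facts}\label{sec:facts}
\begin{enumerate}
\item[(F1)] (Marden-Strebel \cite{MS}.) If $q$ is holomorphic and integrable on $X$, then every horizontal or vertical trajectory in $\D$ that does not run into a zero has two distinct endpoints on $S^1$. This is already needed to state Theorem \ref{thm:main}.
\item[(F2)] (Teichm\"uller's lemma \cite[Theorem 14.1]{Str}.) Let $q$ be holomorphic on $\D$. If a Jordan polygon with horizontal and vertical sides avoids the zeros, encloses $n$ zeros counted with multiplicity, and has interior angles $\vartheta_j$, then $\sum(1-\vartheta_j/\pi)=2+n$. Hence a horizontal leaf and a vertical leaf meet at most once, and such a polygon with four sides bounds a Euclidean rectangle.
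\item[(F3)] (Douady-Earle \cite{DE}.) Orientation preserving homeomorphisms of $S^1$ can be extended to homeomorphisms of $\overline\D$ in a way that commutes with pre- and post-composition by conformal automorphisms of $\D$.
\end{enumerate}

\subsection{Leaves with a common endpoint}
\begin{lem}\label{lem:asym}
Let $\Dir(\F)<\infty$ and $p\in S^1$. For almost every leaf $\ell$ ending at $p$, the group $\Gamma_p$ is non-trivial and preserves $\ell$. In particular, $\F$ straightens to a tame lamination.
\end{lem}
\begin{proof}
Let $S$ be a Borel set of leaves ending at $p$ that is disjoint from its translates under $\Gamma_p\setminus\{1\}$. We claim that $m(S)=0$. If $\ell$ is a leaf and $\gamma\ell\in S$, then $\gamma^{-1}p$ is one of the two endpoints of $\ell$, and by the assumption on $S$ this endpoint determines $\gamma\in\Gamma$. So the union $E$ of the leaves in $S$ projects at most two-to-one to $X$, and $\rho=|\nabla v|\,1_E$ is square integrable on $\D$. The leaves of $S$ whose other endpoint is at distance more than $\delta$ from $p$ meet every $C_r$ with $r<\delta$. By \eqref{eq:count1} and \eqref{eq:LA} they form a null set. Letting $\delta\to0$ proves the claim.

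If $\Gamma_p$ is trivial, we are done. Otherwise let $\gamma$ generate it. The leaves ending at $p$ are linearly ordered from left to right, and $\gamma$ preserves the order. If $\gamma\ell\ne\ell$, then the open regions between $\gamma^n\ell$ and $\gamma^{n+1}\ell$, $n\in\mathbb Z$, are non-empty and pairwise disjoint. So for each $w\in\D$ the claim applies to the set of those $\ell$ for which $w$ lies strictly between $\ell$ and $\gamma\ell$. Countably many of these sets cover the leaves moved by $\gamma$.
\end{proof}

\begin{lem}\label{lem:link}
Let $q$ be holomorphic and integrable on $X$. A horizontal leaf and a vertical leaf meet if and only if their straightenings cross.
\end{lem}
\begin{proof}
Cross-cuts with alternating endpoints must meet. Conversely, suppose that the leaves meet at $w$. They meet only there, and transversely, so their endpoints alternate unless a horizontal ray $\alpha$ and a vertical ray $\beta$ from $w$ end at the same point $p$. In that case $\alpha\cup\beta\cup\{p\}$ bounds a Jordan domain. A horizontal leaf through a point of $\beta\setminus\{w\}$ enters this domain and by (F2) cannot leave it, so it ends at $p$. The same holds for a vertical leaf through a point of $\alpha\setminus\{w\}$. By Lemma \ref{lem:asym}, $\Gamma_p$ is infinite and preserves almost all of these leaves. Choose an invariant leaf of each kind, so close to $w$ that they meet. They then meet along a whole $\Gamma_p$-orbit, contrary to (F2).
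\end{proof}

\subsection{Minsky's inequality}
\begin{lem}\label{lem:minsky}
If $\F$ and $\G$ straighten to $\mu$ and $\nu$, then
\[
2\,i(\mu,\nu)\le2\int_X|dv\wedge dv'|\le\Dir(\F)+\Dir(\G).
\]
\end{lem}
\begin{proof}
Let $P$ be a Borel fundamental domain in the set of crossing pairs of geodesics. Let $E$ be the union of the sets $\ell\cap\ell'$ over all pairs of leaves that straighten to an element of $P$. Each such $\ell\cap\ell'$ is non-empty, and $E$ is disjoint from its translates, so \eqref{eq:count2} gives the first inequality. The second holds pointwise.
\end{proof}

\section{Necessity of filling}

We first remove the word ``simple'' from the definition of filling.

\begin{lem}\label{lem:fill}
The laminations $\mu$ and $\nu$ are filling if and only if every geodesic of $\D$ is crossed by a geodesic of $|\mu|\cup|\nu|$.
\end{lem}
\begin{proof}
Given an uncrossed geodesic $\eta$, we must find one that projects to a simple geodesic. Every hyperbolic surface carries a complete simple geodesic, so we may assume that $\mu+\nu\neq0$. If $\eta\in|\mu|\cup|\nu|$, then $\eta$ will do. Otherwise $\eta$ lies in a component $C$ of the complement of the two laminations. The set $\overline C\cap S^1$ has at least two points and is not all of $S^1$. Let $\eta'$ join the endpoints of one of its complementary arcs. Each geodesic of $|\mu|\cup|\nu|$ has $C$ on one side, so it does not cross $\eta'$. Nor does a translate $\gamma\eta'$ cross $\eta'$: if $\gamma C=C$ then $\gamma$ permutes the complementary arcs, and if $\gamma C\neq C$ then a geodesic of $|\mu|\cup|\nu|$ separates $C$ from $\gamma C$.
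\end{proof}

\begin{thm}\label{thm:nec}
Let $q$ be holomorphic and integrable on $X$, and let $a,b\in S^1$ be distinct. The horizontal and vertical leaves whose endpoints separate $a$ from $b$ have positive total measure. Consequently, every pair that has a holomorphic realization is filling.
\end{thm}
\begin{proof}
Suppose not, and let $I$ and $J$ be the components of $S^1\setminus\{a,b\}$. After discarding a $\Gamma$-invariant null set, every leaf has both endpoints in $\overline I$ (type $I$) or both in $\overline J$ (type $J$). By Lemma \ref{lem:link}, a leaf of type $I$ never meets a leaf of type $J$ of the other foliation. In a small rectangle every horizontal leaf meets every vertical leaf, so only one type occurs there. The complement of the zeros of $q$ is connected, so only one type occurs at all, say $I$. Thus no leaf ends in $J$.

The arc $J$ contains no limit point of $\Gamma$. Indeed, if $\gamma_n(0)\to p\in S^1$ and $g$ is the straightening of a leaf, then $\gamma_ng$ stays at a fixed hyperbolic distance from $\gamma_n(0)$, so one of its endpoints tends to $p$. Hence each $p\in J$ has a neighborhood whose intersection with $\D$ embeds in $X$, and $q$ is integrable near $p$.

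For $w\in\D$, let $x(w)$ and $y(w)$ be the measures of the sets of vertical and horizontal leaves, respectively, that separate $w$ from $J$. Fix $p\in J$ and a small $r$. If $|w-p|<r$, then each such leaf enters $\{|z-p|<r\}$ and ends outside $J$, so it meets $C_r$. By \eqref{eq:count1} and \eqref{eq:LA}, $x$ and $y$ tend to $0$ at $p$. Along any path they change by at most its $q$-length, so they are finite and continuous on $\D$.

Consider a small rectangle with natural parameter $s+it$. The horizontal leaves through it are nested. So there is a height $t_0$ such that $J$ lies above the leaves lower than $t_0$, and below those higher than $t_0$. Therefore $y=|t-t_0|+y_0$ in the rectangle, where the constant $y_0\geq0$ accounts for the leaves that miss it. Likewise $x=|s-s_0|+x_0$ with $x_0\geq0$. It follows that
\[
\log(x^2+y^2)=\max_{\pm,\pm}\ \log\big|(s+it)-(s_0\pm x_0)-i(t_0\pm y_0)\big|^2
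\]
is subharmonic in the rectangle and not identically $-\infty$. The zeros of $q$ are removable, so $\log(x^2+y^2)$ is subharmonic on $\D$. It tends to $-\infty$ at every point of $J$, so its extension by $-\infty$ is subharmonic on the domain $\C\setminus\overline I$. But a subharmonic function on a domain that equals $-\infty$ on an open set equals $-\infty$ everywhere. This is a contradiction.
\end{proof}

\section{Sufficiency of filling}

By Lemmas \ref{lem:asym} and \ref{lem:minsky}, the next theorem contains the existence statement of Theorem \ref{thm:main}. Together with those lemmas and Theorem \ref{thm:nec}, it also proves Theorem \ref{thm:general}.

\begin{thm}\label{thm:suff}
Let $\mu$ and $\nu$ be tame and filling, with $i(\mu,\nu)<\infty$. Then they have a holomorphic realization $(f,Y,q)$ with $\int_Y|q|=i(\mu,\nu)$.
\end{thm}

\subsection{The domain of slopes}\label{sec:convex}
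We represent the universal cover of $X$ by the Klein disk $B\subset\R^2$, in which geodesics are chords. Put $\lambda=\mu+\nu$, and call the geodesics of $|\mu|\cup|\nu|$ \emph{walls}. By Lemma \ref{lem:fill}, every chord is crossed by a wall. In particular, no wall belongs to both laminations. At most two walls pass through any point of $B$.

Write each wall $g$ as the zero set of an affine function $a_g$ with unit gradient $n_g$ and with $a_g(0)\le0$. With $a^+=\max(a,0)$, define
\[
u(z)=\int a_g(z)^+\,d\lambda(g),\qquad z\in\overline B.
\]
This function is convex, non-negative and, by Fatou's lemma, lower semi-continuous, and $u(0)=0$. It is finite on $B$, since only the walls meeting the segment $[0,z]$ contribute. For $\xi\in\R^2$, let $K(\xi)$ be the set of points of $\overline B$ at which $u(z)-\xi\cdot z$ is minimal. It is non-empty, compact and convex, and lower semi-continuity gives
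\begin{equation}\label{eq:closed}
\xi_k\to\xi,\quad z_k\in K(\xi_k),\quad z_k\to z\quad\Longrightarrow\quad z\in K(\xi).
\end{equation}
Hence $\{\xi:K(\xi)\subset O\}$ is open whenever $O$ is open. Our surface will be the open set
\[
\Omega=\{\xi\in\R^2:K(\xi)\subset B\}.
\]

\begin{defn}
A \emph{state at} $z\in B$ is a Borel function $\theta$ from the walls to $[0,1]$, taken up to $\lambda$-null sets, such that $\theta(g)=1$ when $a_g(z)>0$ and $\theta(g)=0$ when $a_g(z)<0$. The \emph{locus} of a state is the set of all points of $B$ at which it is a state. Its \emph{slope} is $\int\theta(g)\,n_g\,d\lambda(g)$.
\end{defn}

A state at $z$ is integrable, and the only freedom in choosing it lies in its values at the atoms through $z$. If a wall has two points strictly on opposite sides, then so do all nearby walls, and these have positive measure. Therefore
\begin{equation}\label{eq:nosep}
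\text{no wall strictly separates two points of a locus.}
\end{equation}

\begin{lem}\label{lem:state}
A state of slope $\xi$ has locus $K(\xi)\cap B$. If $K(\xi)$ meets $B$, then there is exactly one state $\theta_\xi$ of slope $\xi$.
\end{lem}
\begin{proof}
Let $\theta$ be a state at $z$ with slope $\xi$. Since $a_g(z)^+=\theta(g)a_g(z)$, for all $z'\in\overline B$ we have
\[
u(z')-u(z)-\xi\cdot(z'-z)=\int\big(a_g(z')^+-\theta(g)a_g(z')\big)\,d\lambda(g).
\]
The integrand is non-negative. For $z'\in B$, it vanishes almost everywhere exactly when $\theta$ is a state at $z'$. This proves the first claim.

Now let $z\in K(\xi)\cap B$, and let $\xi_0$ be the integral of $n_g$ over $\{g:a_g(z)>0\}$. The one-sided derivative of $u$ at $z$ in any direction $e$ is at least $\xi\cdot e$. Computing it by dominated convergence, we get
\[
(\xi-\xi_0)\cdot e\le\sum_{g\ni z}\lambda(\{g\})\,(n_g\cdot e)^+.
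\]
The right side is the support function of the possibly degenerate parallelogram $\sum_{g\ni z}[0,1]\,\lambda(\{g\})n_g$. So $\xi-\xi_0$ lies in this parallelogram, which says that some state at $z$ has slope $\xi$. It is the only such state at $z$, because the normals of the walls through $z$ are linearly independent. By the first claim, every state of slope $\xi$ is a state at $z$.
\end{proof}

\begin{prop}\label{prop:disk}
The set $\Omega$ is a non-empty simply connected domain. The map $\xi\mapsto\theta_\xi\in L^1(\lambda)$ is a homeomorphism from $\Omega$ onto the set of states with compact locus.
\end{prop}
\begin{proof}
By Lemma \ref{lem:state}, \eqref{eq:nosep} and filling, $K(\xi)$ never contains a chord. So for $\xi\notin\Omega$ it has exactly one point $p(\xi)$ on $\partial B$, and $p(\xi)$ depends continuously on $\xi$ by \eqref{eq:closed}. For $t\ge0$, set
\[
H_t(\xi)=\xi+t\,p(\xi).
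\]
The point $p(\xi)$ maximizes $z\mapsto p(\xi)\cdot z$ on $\overline B$, so it also lies in $K(H_t(\xi))$. Thus $H_t(\xi)\notin\Omega$. Comparison with $z=0$ gives $\xi\cdot p(\xi)\ge u(p(\xi))\ge0$, so $|H_t(\xi)|^2\ge|\xi|^2+t^2$. As $t$ runs from $0$ to $\infty$, the maps $H_t$ therefore contract the compact set $(\R^2\cup\{\infty\})\setminus\Omega$ within itself to $\infty$. By Alexander duality, $\Omega$ is non-empty and connected. It is simply connected because its complement in the sphere is connected.

By convexity, $\xi\in\Omega$ exactly when $K(\xi)\cap B$ is compact and non-empty. So our map is a bijection, and its inverse is $1$-Lipschitz. Suppose that $\xi_k\to\xi$ in $\Omega$, and pick $z_k\in K(\xi_k)$. Every subsequence has a further subsequence along which $z_k$ tends to some $z\in K(\xi)$ and $\theta_{\xi_k}$ converges at the atoms through $z$. By dominated convergence, $\theta_{\xi_k}$ then tends in $L^1$ to a state at $z$. That state has slope $\xi$, so it is $\theta_\xi$.
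\end{proof}

From now on we need only the loci and the pseudo-distances
\[
d_\mu(\xi,\xi')=\int|\theta_\xi-\theta_{\xi'}|\,d\mu,\qquad d_\nu(\xi,\xi')=\int|\theta_\xi-\theta_{\xi'}|\,d\nu,
\]
whose sum is a metric inducing the topology of $\Omega$. These are unchanged if, for some of the walls, we replace $a_g$ by $-a_g$ and $\theta(g)$ by $1-\theta(g)$. So we may choose the signs as we please. For the same reason $\Gamma$ acts on states, and hence on $\Omega$, preserving $d_\mu$ and $d_\nu$, with $K(\gamma\xi)=\gamma K(\xi)$. By \eqref{eq:closed}, the union of the sets $K(\xi)$ over a compact subset of $\Omega$ is compact in $B$. So the action on $\Omega$ is properly discontinuous, and it is free because $\Gamma$ has no torsion.

\subsection{The quadratic differential}
A \emph{stack} is a Borel set $W$ of walls of one lamination that all cross one oriented chord. We order $W$ along the chord, and choose signs so that each $a_g$ increases along it. The positive half-planes are then nested. So a state equals $1$ on an initial part of $W$ and $0$ on the rest, except possibly at one wall between the two parts. Any two such functions are comparable, and hence
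\begin{equation}\label{eq:stack}
\int_W|\theta-\theta'|\,d\lambda=\Big|\int_W(\theta-\theta')\,d\lambda\Big|.
\end{equation}
Call a topological chart $(x,y)$ on an open subset of $\Omega$ \emph{flat} if $d_\nu(\xi,\xi')=|x(\xi)-x(\xi')|$ and $d_\mu(\xi,\xi')=|y(\xi)-y(\xi')|$ throughout that subset.

\begin{prop}\label{prop:flat}
There are a complex structure on $\Omega$ and a holomorphic quadratic differential $q$ for which $x+iy$ is a natural parameter whenever $(x,y)$ is a positively oriented flat chart.
\end{prop}
\begin{proof}
Two positively oriented flat charts differ by $w\mapsto\pm w+c$. So it suffices to find near each $\xi_0\in\Omega$ either a flat chart, or a chart $\zeta$ centered at $\xi_0$ in which the local natural parameters of $\zeta^{N-2}d\zeta^2$ are flat charts, for some $N\ge2$. Put $K=K(\xi_0)$. Let $U\subset B$ be a small compact convex neighborhood of $K$, and let $V=\{\xi:K(\xi)\subset\operatorname{int}U\}$. The states $\theta_\xi$, $\xi\in V$, agree on the walls that miss $U$. By compactness, when $U$ is small, each wall that meets $U$ is close to a wall of the same lamination that meets $K$.

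\smallskip\noindent\textbf{Case 1: $K$ is a point or a segment.} Either at most one $\mu$-wall meets $K$, or all that do cross the chord extending $K$. So for small $U$, the $\mu$-walls meeting $U$ form a stack $W_\mu$. Define $W_\nu$ in the same way, and put
\[
x(\xi)=\int_{W_\nu}\theta_\xi\,d\nu,\qquad y(\xi)=\int_{W_\mu}\theta_\xi\,d\mu.
\]
By \eqref{eq:stack}, these functions compute $d_\nu$ and $d_\mu$ on $V$. So $(x,y)$ is continuous and injective on $V$, and it is a flat chart by invariance of domain.

\smallskip\noindent\textbf{Case 2: $K$ has an interior point $o$.} By \eqref{eq:nosep}, no wall meets the interior of $K$, and $K$ is the set of points that no wall strictly separates from $o$. It is thus the intersection of the closures of a complementary region of $|\mu|$ and one of $|\nu|$. Each of these regions is bounded by a locally finite family of disjoint walls. Since $K$ is compact, it is a polygon whose sides lie on walls $g_1,\dots,g_{2N}$, $N\ge2$, belonging alternately to $\mu$ and $\nu$. No other wall meets $K$.

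Draw a short closed segment outwards from the midpoint of the $j$-th side. Let $W_j$ be the stack of walls that meet it and belong to the same lamination as $g_j$, oriented away from $K$. The sets $W_j$ are disjoint, and for small $U$ they contain every wall that meets $U$. Put $s_j(\xi)=\int_{W_j}\theta_\xi\,d\lambda$, so that $s_j\ge0$ and $s_j(\xi_0)=0$. By \eqref{eq:stack}, for $\xi,\xi'\in V$,
\[
d_\mu(\xi,\xi')=\sum_{j\text{ odd}}|s_j(\xi)-s_j(\xi')|,\qquad d_\nu(\xi,\xi')=\sum_{j\text{ even}}|s_j(\xi)-s_j(\xi')|.
\]
If $s_j(\xi)>0$, then $K(\xi)$ lies in the closed half-plane beyond $g_j$. Non-adjacent sides of $K$ are disjoint, so for small $U$ their half-planes have no common point in $U$. Hence $(s_1,\dots,s_{2N})$ maps $V$ continuously and injectively into the union of the $2N$ quadrants of $\R^{2N}$ spanned by cyclically consecutive axes. This union is the flat cone $(\C,\zeta^{N-2}d\zeta^2)$, and by invariance of domain we obtain a chart $\zeta$. On the two quadrants adjacent to the $j$-th axis, the natural coordinates are $s_j$ and $s_{j+1}-s_{j-1}$. By the displayed formulas, these form a flat chart when taken in the appropriate order.
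\end{proof}

\subsection{The trajectories}
A \emph{$\mu$-label} is a pair $\ell=(g,t)$ of one of two kinds:
\begin{enumerate}
\item $g$ is an atom of $\mu$, and $0<t<1$;
\item $g$ is a $\mu$-wall that is not an atom and bounds no complementary region of $|\mu|$, and $t=\frac12$.
\end{enumerate}
Give the set $\Lab_\mu$ of $\mu$-labels the measure $\hat\mu$ that equals $\mu(\{g\})\,dt$ over each atom and equals $\mu$ elsewhere. Only countably many walls bound complementary regions, so $\hat\mu$ projects to $\mu$. Define $(\Lab_\nu,\hat\nu)$ in the same way.

If $g$ is of the second kind, then every segment from a point of $g$ to a point off $g$ is crossed in its interior by walls of the same lamination. By \eqref{eq:nosep}, the locus of a state $\theta$ then lies in $g$ or strictly on one side of it. We set $\theta(g)=\frac12$ in the first case, and $\theta(g)=0$ or $1$, according to the side, in the second. For every label $\ell=(g,t)$ we can now define
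\[
L(\ell)=\{\xi\in\Omega:\theta_\xi(g)=t\},\qquad \Omega^\pm(\ell)=\{\xi\in\Omega:\pm(\theta_\xi(g)-t)>0\}.
\]
The sets $\Omega^\pm(\ell)$ are open, by Proposition \ref{prop:disk} for the first kind and by \eqref{eq:closed} for the second. If $\xi\in L(\ell)$, then $K(\xi)\subset g$. It follows that for distinct labels, $L(g,t)$ and $L(g',t')$ are disjoint unless $g$ crosses $g'$. In that case they share exactly one point, namely the state at $g\cap g'$ with values $t$ and $t'$.

\begin{lem}\label{lem:leaves}
For $\ell\in\Lab_\mu$, the set $L(\ell)$ is a horizontal trajectory that does not run into a zero, and $\Omega^\pm(\ell)$ are its two sides. The equivariant injection $\ell\mapsto L(\ell)$ carries $\hat\mu$ to the transverse measure. The same holds for $\Lab_\nu$ and the vertical trajectories.
\end{lem}
\begin{proof}
The charts of Case 1 cover every $L(\ell)$, and all but countably many points of $\Omega$. Take one of them. If $\ell=(g,t)$ and $g\notin W_\mu$, then $L(\ell)$ misses $V$. If $g\in W_\mu$, put
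\[
y(\ell)=\mu(\{g'\in W_\mu:g'<g\})+t\,\mu(\{g\}).
\]
For $\xi\in V$, the difference $y(\xi)-y(\ell)$ has the same sign as $\theta_\xi(g)-t$. For an atom this follows from the form of a state on a stack. For the second kind, one also uses that a segment in $U$ from $g$ to a point off $g$ is crossed by a subset of $W_\mu$ of positive measure. Thus $L(\ell)\cap V=\{y=y(\ell)\}$, with $\Omega^+(\ell)$ above it and $\Omega^-(\ell)$ below it. Moreover, $\ell\mapsto y(\ell)$ is the distribution function of the atomless measure $\hat\mu$ on the labels over $W_\mu$. So it carries that measure to Lebesgue measure on $[0,\mu(W_\mu)]\supset y(V)$.

It remains to show that the closed set $L(\ell)$ is non-empty and connected. Orient $g$. The walls crossing it form a stack $W$ of $\nu$-walls, and $\nu(W)>0$ by filling. Consider the states at points $z\in g$ that have $\theta(g)=t$. They all agree off $W$. Move $z$ forwards along $g$, pausing at each atom of $W$ to raise the value there from $0$ to $1$. The state increases continuously in $L^1$, so by \eqref{eq:stack} these states form an isometric copy of a non-degenerate interval. The locus of each is a closed subinterval of $g$. It reaches the forward or backward end of $g$ exactly when $\theta=1$ or $\theta=0$, respectively, almost everywhere on $W$. So $L(\ell)$ is the interior of the interval of states.
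\end{proof}

The last paragraph shows that an orientation of $g$ orients $L(\ell)$, in such a way that $\theta_\xi(g')$ is non-decreasing along $L(\ell)$ whenever $(g',t')$ is a label with $g'\in W$.

\subsection{The boundary map}
\begin{proof}[Proof of Theorem \ref{thm:suff}]
Each element of $\Gamma$ permutes the flat charts, so it acts on $\Omega$ holomorphically or anti-holomorphically. The holomorphic elements form a subgroup $\Gamma^+$ of index at most two, which preserves $q$. By Lemma \ref{lem:leaves}, the equivariant injection $(\ell,\ell')\mapsto L(\ell)\cap L(\ell')$ carries $\hat\mu\times\hat\nu$, restricted to crossing pairs, to the area $dx\,dy$. So $\Omega/\Gamma$ has area $i(\mu,\nu)$, and $q$ is integrable on $\Omega/\Gamma^+$. This surface is not $\C$ or $\C^*$, which carry no integrable holomorphic quadratic differentials. It is not a torus, because $\Gamma^+$ is isomorphic to a Fuchsian group. We may therefore identify $\Omega$ conformally with $\D$, and by (F1) each $L(\ell)$ is a leaf.

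For a label $\ell=(g,t)$ of either lamination, let $I^\pm(\ell)\subset\partial B$ be the open arcs on which $\pm a_g>0$. Let $J^\pm(\ell)\subset S^1$ be the open arcs that border $\Omega^\pm(\ell)$. Call $p\in\partial B$ and $p'\in S^1$ \emph{partners} if $(p,p')$ lies in none of the sets $I^+(\ell)\times J^-(\ell)$ and $I^-(\ell)\times J^+(\ell)$. The set $R$ of pairs of partners is compact and $\Gamma$-invariant. We show that it is the graph of a bijection.

\smallskip\noindent\emph{Partners exist.} Let $\ell=(g,t)$, orient $g$, and let $p$ and $p'$ be the forward endpoints of $g$ and $L(\ell)$. Suppose that $p\in I^+(\ell')$, where $\ell'=(g',t')$. If $g'$ does not cross $g$, then $a_{g'}>0$ on $g$, and so $L(\ell)\subset\Omega^+(\ell')$. If $g'$ crosses $g$, then $\theta_\xi(g')$ is non-decreasing along $L(\ell)$ and equals $t'$ exactly once, and so $L(\ell)$ eventually stays in $\Omega^+(\ell')$. In both cases $p'\notin J^-(\ell')$. The other sign is symmetric, so $(p,p')\in R$. Such points $p$ are dense in $\partial B$ by Lemma \ref{lem:fill}, and such points $p'$ are dense in $S^1$ by Theorem \ref{thm:nec}. By compactness, $R$ projects onto both circles.

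\smallskip\noindent\emph{Partners are unique.} Let $p_1'\neq p_2'$ be partners of $p\in\partial B$. By Theorem \ref{thm:nec}, the labels $\ell=(g,t)$ for which $p_1'$ and $p_2'$ lie in opposite arcs $J^\pm(\ell)$ have positive measure. For these, $p$ lies in neither arc $I^\pm(\ell)$, so $g$ ends at $p$. By tameness, $\Gamma^+_p$ is non-trivial and its generator $\gamma$ fixes one of these labels. Then $\gamma$ acts on $S^1$ as a hyperbolic transformation whose fixed points, the ends of $L(\ell)$, separate $p_1'$ from $p_2'$. This conclusion applies to any two distinct partners of $p$. But $p_1'$ and $\gamma p_1'$ are distinct partners of $p$ that the fixed points of $\gamma$ do not separate, a contradiction. The same argument with the circles exchanged shows that a point of $S^1$ has only one partner; one uses Lemma \ref{lem:fill} in place of Theorem \ref{thm:nec}, and Lemma \ref{lem:asym} for the foliations of $q$ in place of tameness.

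\smallskip
Being compact, $R$ is the graph of a $\Gamma$-equivariant homeomorphism $h:\partial B\to S^1$. In particular $\Gamma$ preserves the orientation of $S^1$, so $\Gamma^+=\Gamma$. We may assume that $h$ preserves orientation, since reversing the orientation of $\Omega$ changes neither foliation. By (F3), $h$ is the boundary map of a marking $f:X\to Y=\Omega/\Gamma$. It sends the endpoints of $g$ to those of $L(g,t)$. So by Lemma \ref{lem:leaves}, the foliations of $q$ straighten to $f_*\mu$ and $f_*\nu$.
\end{proof}

\section{Uniqueness and energy minimization}

\begin{thm}\label{thm:unique}
Any two holomorphic realizations $(f,Y,q)$ and $(f',Z,r)$ of $(\mu,\nu)$ are isomorphic.
\end{thm}
\begin{proof}
Lift $q$ and $r$ to $\D$, and let $h:S^1\to S^1$ be the boundary map of $f'\circ f^{-1}$. We first match the leaves. If two leaves of one foliation have the same endpoints, then so do all the leaves between them, and these have positive measure. So at most one leaf straightens to a geodesic that is not an atom. The leaves that straighten to an atom of mass $c$ are linearly ordered. Each is determined by the measure of those to its left, and this number is uniformly distributed in $[0,c]$. Hence, after discarding null sets, there is a measure preserving bijection $\ell\mapsto\ell^*$ from the horizontal leaves of $q$ to those of $r$, such that $h$ sends the endpoints of $\ell$ to those of $\ell^*$ and the order over each atom is preserved. We use $h$ to match the two sides of $\ell$ with those of $\ell^*$. The bijection then respects the side of one leaf on which another lies. Match the vertical leaves in the same way.

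By Lemma \ref{lem:link}, a horizontal leaf $\ell$ meets a vertical leaf $k$ if and only if $\ell^*$ meets $k^*$. So
\[
A(\ell\cap k)=\ell^*\cap k^*
\]
defines a bijection between two subsets of $\D$ of full measure, and $A$ respects the sides of all matched leaves.

A point at which $q\neq0$ lies inside a small rectangle $Q$ whose sides are on matched leaves $\ell_1,\ell_2,k_1,k_2$. By (F2), the leaves $\ell_1^*,\ell_2^*,k_1^*,k_2^*$ bound a Euclidean rectangle $Q^*$ for $r$. A horizontal leaf passes through the interior of $Q$ exactly when it separates $\ell_1$ from $\ell_2$, and its height in $Q$ is the measure of the leaves that separate it from $\ell_1$. The same description holds in $Q^*$, and for vertical leaves. So on $Q$, the map $A$ is the restriction of an isometry $Q\to Q^*$ that preserves the horizontal direction.

Thus $A$ extends to a local isometry on the complement of the zeros of $q$. This set is connected, so the extension is holomorphic or anti-holomorphic. Being bounded, it extends over the zeros. The same applies to $A^{-1}$, so $A$ is a conformal or anti-conformal automorphism of $\D$. For each matched leaf, $A$ and $h$ send the arc of $S^1$ on a given side of it to the same arc. Hence no matched leaf of $r$ has endpoints separating $A(p)$ from $h(p)$, for any $p\in S^1$. By Theorem \ref{thm:nec}, $A=h$ on $S^1$. So $A$ is holomorphic, $A^*r=q$, and $A$ conjugates the deck groups in the same way as $h$. It descends to a biholomorphism $Y\to Z$, and the geodesic homotopy joins this map to $f'\circ f^{-1}$ relative to the ideal boundary.
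\end{proof}

\begin{thm}\label{thm:energy}
A holomorphic realization $(f,Y,q)$ of $(\mu,\nu)$ is energy minimizing.
\end{thm}
\begin{proof}
By Theorems \ref{thm:suff} and \ref{thm:unique}, the left side of \eqref{eq:energy} is $2\int_Y|q|=2\,i(\mu,\nu)$. So \eqref{eq:energy} is Lemma \ref{lem:minsky} on $Z$. An isomorphic realization clearly gives equality.

Conversely, suppose that equality holds. Then $2|dv\wedge dv'|=|\nabla v|^2+|\nabla v'|^2$ almost everywhere, so the two gradients are orthogonal and of equal length. In other words, the integrable measurable quadratic differentials $\phi=-4v_z^2\,dz^2$ and $\phi'=-4(v'_z)^2dz^2$ satisfy $\phi'=-\phi$.

We apply the standard inner variation argument. Let $\psi_t$ be the flow of a smooth vector field $\chi\,\partial_z$ with compact support in a coordinate disk of $Z$, and let $\kappa_t=t\chi_{\bar z}+O(t^2)$ be its Beltrami coefficient. The lift of $\psi_t$ moves points a bounded hyperbolic distance, so $(\psi_t)_*\F$ also straightens to $f'_*\mu$. By \eqref{eq:energy}, its Dirichlet integral is smallest at $t=0$. The chain rule gives
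\[
\Dir((\psi_t)_*\F)=\int_Z\frac{(1+|\kappa_t|^2)|\phi|+2\operatorname{Re}(\kappa_t\phi)}{1-|\kappa_t|^2}
=\Dir(\F)+2t\operatorname{Re}\int_Z\phi\,\chi_{\bar z}+O(t^2).
\]
Using both $\chi$ and $i\chi$, we get $\int\phi\,\chi_{\bar z}=0$. By Weyl's lemma, $\phi$ agrees almost everywhere with a holomorphic differential $r$, which is non-zero since $\Dir(\F)>0$. The zeros of $r$ are isolated, so the charts of each foliation cover almost all of $Z$, and hence all of $Z$ because their union is closed. In these charts $dv=\pm\operatorname{Im}\sqrt r$ and $dv'=\pm\operatorname{Re}\sqrt r$. Thus $\F=\F_h(r)$ and $\G=\F_v(r)$. So $(f',Z,r)$ is a holomorphic realization, and it is isomorphic to $(f,Y,q)$ by Theorem \ref{thm:unique}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
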